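\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
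\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}

\title[Multiplicity formula for disconnected general linear groups]{On the multiplicity formula for discrete automorphic representations of disconnected general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70, 11F72, 22E50, 22E55}

\begin{document}

\begin{abstract}
Let $G$ be a product of Weil restrictions of general linear groups, and let a finite group scheme $A$ act on $G$ by permuting the factors and by field automorphisms. Over local fields of characteristic zero, we construct the local Langlands correspondence, with its twisted character identities, for every inner form of $G\rtimes A$. Over number fields, we prove Arthur's multiplicity formula for the whole discrete spectrum of these groups. There is no restriction on $A$, which may be a non-solvable Galois group.
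\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $G$ be a connected reductive group over a number field $F$. The conjectures of Kottwitz \cite{Kot84} and Arthur \cite{Art89} express the multiplicity of a representation $\eta$ in the discrete spectrum of $G$ as a sum, over global parameters $\psi$, of terms
\begin{equation}\label{eq:arthur}
\frac{1}{|\mathcal S_\psi|}\sum_{x\in\mathcal S_\psi}\epsilon_\psi(x)\langle x,\eta\rangle .
\end{equation}
Here $\epsilon_\psi$ is a sign character, and $\langle x,\eta\rangle$ is a product of local terms which are determined by endoscopic character identities.

Kaletha \cite{Kal22} conjectured a local Langlands correspondence (LLC) for inner forms $\tG$ of disconnected groups $G\rtimes A$, and proved it for tori. Luo \cite{Luo} then proved the analogue of \eqref{eq:arthur} for pure inner forms of disconnected tori, as a first case of a multiplicity formula for disconnected groups. For non-abelian $G$, Kaletha and Mezo \cite{KM26} have proved the local conjecture for discrete parameters over $\R$, and Fujii \cite{Fuj26} has constructed the bijection for essentially unipotent supercuspidal representations. The global results known to us for non-abelian $G$ concern a single automorphism. They include cyclic base change for $\GL_n$ \cite{AC89}, and the twisted general linear groups and even orthogonal groups of \cite{Art13,Mok15}.

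Twisted endoscopy treats one component of $\tG$ at a time. The new problem posed by a disconnected group is to show that the intertwining operators attached to the different components multiply correctly. On an inner form, the extension $\tG(F)$ of $A(F)$ need not split, and there is in general no Whittaker model with which to normalize these operators.

In this paper we solve this problem for general linear groups with an arbitrary finite group of algebra automorphisms. To our knowledge, this gives the first multiplicity formula for a class of inner forms with non-abelian identity component and arbitrary component group.

\subsection{Main results}
Let $E=\prod E_i$ be an \'etale $F$-algebra, and put $\GL_n(E)=\prod_i\mathrm{Res}_{E_i/F}\GL_{n_i}$. Let a finite group scheme $A$ act on $E$, preserving the ranks $n=(n_i)$. Let $\tG$ be any inner form of $\GL_n(E)\rtimes A$ in the sense of \cite{Kal22}. Concretely, $E$ is a subalgebra of a semisimple algebra $D$, and $\tG$ is the pullback to $A$ of the normalizer of $E$ in $D^\times$. Its identity component is $G=B^\times$, where $B$ is the centralizer of $E$. Examples are the normalizers of Levi subgroups and of twisted Levi subgroups in the inner forms of $\GL_N$. For $n=1$ they include the relative Weil groups of local fields.

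For $a\in A(F)$, the component $\tG_a$ over $a$ has a single elliptic endoscopic group $H_a=\GL_n(E^a)$. There is a norm map $\Nm$ from $\tG_a(F)$ to the conjugacy classes of $H_a(F)$.

\subsubsection{Local aspects}
Let $F$ be a local field of characteristic zero, and let $\phi$ be an $L$-parameter which is relevant for $G$. Let $\pi_\phi$ be the corresponding representation of $G(F)$, and let $\tG(F)_\phi$ be its stabilizer. The centralizer $\tS_\phi$ of $\phi$ in $\widehat G\rtimes A(F)$ is an extension of the stabilizer $A(F)_\phi$ by the usual centralizer $S_\phi$. A rational lift of the Hasse invariants of $D$ defines a character $\xi_\phi$ of $S_\phi$. We write $\Irr(\tS_\phi,\xi_\phi^{-1})$ for the set of irreducible representations of $\tS_\phi$ on which $S_\phi$ acts by $\xi_\phi^{-1}$. Each $a\in A(F)_\phi$ has lifts $s\in\tS_\phi$, which we call \emph{principal}, that descend $\phi$ to a parameter $\phi_s$ of $H_a$. We write $\Theta$ for characters and $e(G)$ for the Kottwitz sign.

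\begin{thm}[$=$ Theorem~\ref{thm:llc}]\label{thm:A}
There is a bijection
\[(\phi,\rho)\longmapsto\Ind_{\tG(F)_\phi}^{\tG(F)}\bar\eta(\phi,\rho)\]
from the $A(F)$-conjugacy classes of pairs with $\rho\in\Irr(\tS_\phi,\xi_\phi^{-1})$ onto $\Irr(\tG(F))$. The restriction of $\bar\eta(\phi,\rho)$ to $G(F)$ is $\pi_\phi^{\oplus\dim\rho}$. For tempered $\phi$, the representation $\bar\eta(\phi,\rho)$ is characterized by
\begin{equation}\label{eq:charid}
\Theta_{\bar\eta(\phi,\rho)}(\delta)=e(G)\,\tr\rho(s)\,\Theta_{\phi_s}(\Nm\delta)
\end{equation}
for all $a\in A(F)_\phi$, all principal $s$ over $a$ and all regular $\delta\in\tG_a(F)$.
\end{thm}

For $a=1$, identity \eqref{eq:charid} is the Jacquet--Langlands correspondence. For split $D$ it is Shintani's relation. We prove the same identity for Arthur parameters $\psi$, and so obtain representations $\eta(\psi,\rho)$ of $\tG(F)$.

\subsubsection{Global aspects}
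Let $F$ be a number field. The discrete spectrum of $G$ is indexed by formal parameters $\psi$ built from cuspidal representations of general linear groups. If $a\in A(F)$ fixes $\psi$, then $\psi$ descends to $H_a$ by cyclic base change, and this gives a principal element $s_{a,v}\in\tS_{\psi_v}$ at each place $v$. For a family of $\rho_v\in\Irr(\tS_{\psi_v},\xi_{\psi_v}^{-1})$, almost all trivial, put
\[\eta(\psi,\rho)=\sideset{}{'}\bigotimes_v\eta(\psi_v,\rho_v),\qquad \langle a,\rho\rangle=\prod_v\tr\rho_v(s_{a,v}).\]

\begin{thm}[$=$ Theorem~\ref{thm:global}]\label{thm:B}
The function $\langle\cdot,\rho\rangle$ does not depend on the chosen descents, and it is the character of a representation of $A(F)_\psi$. The discrete spectrum of $\tG$ is
\[\widehat{\bigoplus_{[\psi]}}\ \widehat{\bigoplus_\rho}\ \eta(\psi,\rho)^{\oplus m(\psi,\rho)},\qquad m(\psi,\rho)=\frac1{|A(F)_\psi|}\sum_{a\in A(F)_\psi}\langle a,\rho\rangle,\]
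where $[\psi]$ runs over the $A(F)$-orbits of relevant discrete parameters.
\end{thm}

The theorem includes the residual spectrum. It assumes neither the existence of the Langlands group nor any base change along non-solvable or non-normal extensions.

Two points about the scope should be noted. We do not treat the automorphism $g\mapsto{}^tg^{-1}$, whose endoscopic groups are classical groups. Also, we rigidify inner forms by slopes, in the manner of Kottwitz's set $B(G)$, and we take the constant transfer factor for $H_a$ to be $1$. Theorem~\ref{thm:A} is the correspondence predicted in \cite{Kal22} in this normalization (see Remark~\ref{rmk:kaletha}). We do not carry out the translation into rigid inner twists.

\subsubsection{Method}
The twisted trace formula normalizes an intertwining operator on each component, and gives a product formula for these operators. We use its stabilization \cite{MW16}, which is unconditional by \cite{HD26}. The main task is to prove that the normalized operators form a representation.

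For discrete series, we compare two places of a number field through an automorphic representation which is invariant under the whole Galois group. This needs base change to the fixed field of each element, which is available for nilpotent Galois groups. Brauer's characterization of characters then gives the general case. For a sum of conjugate discrete parameters, there may be no invariant cuspidal globalization. We instead construct a representation from standard intertwining operators, and compare it with the normalized operators one cycle at a time, using the Eisenstein terms of the trace formula. Arthur parameters are reached by Tadi\'c's character formula.

Arguments with an auxiliary Steinberg place go back to \cite{DKV84,AC89}, and Tate's theorem is used in a similar way in \cite{CR}. The local intertwining relation for inner forms of $\GL_N$ \cite{AKMS26} concerns the related case of Weyl elements that permute equal blocks; we do not use it. Definition~\ref{def:shintani} is a non-abelian version of Luo's notion of relatedness, and the final induction argument follows \cite{Luo}.

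\subsection{Structure of the paper}
Section~2 fixes notation and states the results we quote. Section~3 describes the groups and their dual side, and Section~4 states the LLC. Section~5 contains the local reductions and the explicit cases. Section~6 extracts a product formula from the twisted trace formula. Section~7 completes the construction of the LLC. Section~8 proves the multiplicity formula and gives two examples.

\section{Notation and recollections}

\subsection{Conventions}
All fields have characteristic zero. For a local field $F$, let $L_F=W_F$ if $F$ is archimedean and $L_F=W_F\times\SU(2)$ otherwise. Let $\nu_q$ be the irreducible representation of $\SU(2)$ of dimension $q$. For $E/F$ Galois of degree $d$, the group $W_{E/F}$ is an extension of $\Gal(E/F)$ by $E^\times$. We normalize Hasse invariants so that the associated crossed product has invariant $1/d$. The LLC for $\GL_n$ is normalized by the same reciprocity map. Normalized parabolic induction is written $\times$.

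Let $\tG_a$ be a coset of a local group $G$ in a larger group, and let $\pi$ be an admissible representation of $G$ of finite length. An \emph{operator over $\tG_a$} is a family of automorphisms $\Pi(\delta)$, $\delta\in\tG_a$, with $\Pi(g\delta g')=\pi(g)\Pi(\delta)\pi(g')$. Its \emph{twisted character} is the distribution $f\mapsto\tr\int f(\delta)\Pi(\delta)\,d\delta$, which is a locally integrable function \cite{Clo87,Bou87}.

If $\pi$ is irreducible or standard, an operator is unique up to a scalar. The twisted characters of inequivalent irreducible representations are linearly independent. By triangularity, so are those of standard modules. The twisted character of a Langlands quotient is that of its standard module plus a linear combination of those of other standard modules.

\subsection{Local results}
A \emph{parameter} over a local field $E$ is a semisimple representation $\psi$ of $L_E\times\SU(2)$. It is an \emph{$L$-parameter} if it is trivial on the last factor. Write $\psi=\bigoplus_j\psi_j|\cdot|^{\sigma_j}$, with $\psi_j$ irreducible and bounded, and with real $\sigma_1\ge\sigma_2\ge\cdots$. Let $u(\psi_j)$ be the Speh representation with parameter $\psi_j$. Put
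\[I^*_\psi=u(\psi_1)|\det|^{\sigma_1}\times u(\psi_2)|\det|^{\sigma_2}\times\cdots,\]
and let $\Theta_\psi$ be the character of $I_\psi^*$.

Let $B$ be a central simple $E$-algebra of degree $n=\dim\psi$. We call $\psi$ \emph{relevant} if, for each $j$, the Brauer class of $B$ contains an algebra $B_j$ of degree $\dim\psi_j$, and $\Theta_{\psi_j}$ does not vanish identically on the regular classes that come from $B_j^\times$. This depends only on the index of $B$.

\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item \cite{DKV84,Bad08,Sec09,BR10} If $\psi$ is relevant, the restriction of $\Theta_{\psi_j}$ to $B_j^\times$ is a sign $\varepsilon(\psi_j)$ times the character of an irreducible unitary representation. Let $I_\psi$ be the representation of $B^\times$ formed from these in the same way as $I_\psi^*$. Its character is $\varepsilon(\psi)\Theta_\psi$, where $\varepsilon(\psi)=\prod_j\varepsilon(\psi_j)$. Products of irreducible unitary representations are irreducible. If $I^*_\psi$ is irreducible and unitary, so is $I_\psi$.

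An $L$-parameter $\phi$ is relevant if and only if the index of $B$ divides every $\dim\phi_j$. Then $I_\phi$ is a standard module, and $\varepsilon(\phi)=e(B^\times)=(-1)^{n-m}$, where $B$ is an algebra of $m\times m$ matrices over a division algebra. The Langlands quotients $\pi_\phi$ give a bijection from the relevant $L$-parameters onto $\Irr(B^\times)$. These constructions are compatible with isomorphisms of the pair $(E,B)$.

\item \cite[Ch.~1, \S\S6--7]{AC89}, \cite{BH16} Let $E/F$ be Galois, and fix a Galois invariant additive character of $E$. Let $\psi$ be bounded and fixed by an element $a\in\Gal(E/F)$ of order $r$. Let $I_a$ be the automorphism of $I_\psi^*$ which intertwines $g$ with $a(g)$ and whose lift to the standard module preserves the Whittaker functional. Thus $I_aI_b=I_{ab}$. If $\psi$ is the restriction of a parameter $\psi_0$ over $E^a$, then
\[\tr\big(I^*_\psi(g)I_a\big)=\Theta_{\psi_0}\big(g\,a(g)\cdots a^{r-1}(g)\big).\]

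\item \cite{Tad95,LM14} Fix $l,q\ge1$. There are finitely many distinct sums $\mathfrak m$ of representations $|\cdot|^\sigma\boxtimes\nu_{l'}$ with $\sigma$ real, and signs $c_{\mathfrak m}$, such that
\[\Theta_{\varrho\boxtimes\nu_l\boxtimes\nu_q}=\sum_{\mathfrak m}c_{\mathfrak m}\Theta_{\varrho\otimes\mathfrak m}\]
for every irreducible bounded representation $\varrho$ of the Weil group of any $p$-adic field. Here $\varrho\otimes\mathfrak m$ is an $L$-parameter.
\end{enumerate}

\subsection{Global results}
A \emph{discrete parameter} of degree $n$ over a number field $E$ is a symbol $\psi=\mu\boxtimes\nu_q$, where $\mu$ is a unitary cuspidal representation of $\GL_{n/q}(\A_E)$. It has localizations $\psi_w$, and each $I^*_{\psi_w}$ is irreducible and unitary. It is \emph{relevant} for a central simple algebra $B$ if every $\psi_w$ is relevant.

\begin{enumerate}[label=(G\arabic*),leftmargin=*]
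\item \cite{MW89,Bad08,BR10} The automorphic forms on $B^\times$ which are square-integrable modulo the centre form the multiplicity-free sum of the representations $\pi_\psi=\bigotimes'_wI_{\psi_w}$, for $\psi$ discrete and relevant. A formal sum of discrete parameters is determined by almost all of its Satake parameters \cite{JS81}.

\item \cite[Ch.~3]{AC89}, \cite{Hen12} Let $E/F$ be cyclic of degree $r$, with generator $a$. Base change and automorphic induction exist, and are compatible at all places with restriction and induction of $L$-parameters. The base change of a cuspidal $\mu_0$ is $\boxplus_{j\in\Z/\ell}\,a^j\mu$, where $\mu$ is cuspidal and its orbit has length $\ell$. The cuspidal representations with this base change are the $r/\ell$ distinct twists of $\mu_0$ by characters of $\Gal(E/F)$. Every invariant cuspidal representation is a base change.

\item \cite[Ch.~1, Lemma~6.5]{AC89}, \cite{Clo86} Given irreducible bounded $L$-parameters of degree $n$ at finitely many finite places, some unitary cuspidal representation of $\GL_n$ has unramified twists of them as its parameters at those places.
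\end{enumerate}
For an \'etale algebra, all these notions are applied factor by factor.

\section{Disconnected general linear groups}

\subsection{The groups}
Let $D$ be a semisimple $F$-algebra with centre $C$, and let $E\supseteq C$ be an \'etale subalgebra. The centralizer of $E$ is $B=\prod B_i$, where $B_i$ is central simple of some degree $n_i$ over the field factor $E_i$ of $E$. Put $G=B^\times$, and let $N$ be the normalizer of $E$ in $D^\times$. Both are regarded as $F$-groups. Then $N/G$ is the group scheme $\Aut(E)$ of $C$-automorphisms of $E$ that preserve $n=(n_i)$. Given a finite group scheme $A$ and a homomorphism $A\to\Aut(E)$, we put
\[\tG=N\times_{\Aut(E)}A.\]
By the Skolem--Noether theorem, the sequence
\[1\to G(F)\to\tG(F)\to A(F)\to1\]
is exact, and it remains so over every extension of $F$. An element of $\tG$ and its image in $N$ are denoted by the same letter.

If $D=\End_C(\bigoplus E_i^{n_i})$, then $\tG=\GL_n(E)\rtimes A$. The inner forms of this group in the sense of \cite{Kal22} are its twists by cocycles with values in $\GL_n(E)/Z^A$, where $Z$ is the centre. For $C=E^A$, this quotient is the group of automorphisms of $D$ that fix $E$ pointwise. Twisting the pair $E\subseteq D$ therefore shows that every inner form is one of the groups $\tG$.

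\subsection{Norms}
Let $a\in A(F)$, let $\tG_a$ be the component over $a$, and put $H_a=\GL_n(E^a)$. For a field factor $K$ of $E^a$, the part of $E$ above $K$ is a cyclic $K$-algebra whose group is generated by $a$. Let $r_K$ be its degree. For $\delta\in\tG_a(F)$, the $K$-component of $\delta^{r_K}$ lies in $B$ and commutes with $\delta$. Its reduced characteristic polynomial therefore has coefficients in $K$. These polynomials define a semisimple conjugacy class $\Nm\delta$ in $H_a(F)$. We call $\delta$ \emph{regular} if they are separable.

\subsection{The dual side}
Let $F$ be local, and put $X=\Hom_F(E,\bar F)$. By Shapiro's lemma, a parameter $\psi=(\psi_i)$ for $G$ amounts to a representation of $L_F\times\SU(2)$ on a space $V=\bigoplus_{\iota\in X}V_\iota$ which permutes the summands as it permutes $X$. The dual group is $\widehat G=\prod_\iota\GL(V_\iota)$, and $A(F)$ acts on $X$ by $a\iota=\iota\circ a^{-1}$. The centralizer of $\psi$ in $\widehat G\rtimes A(F)$ is
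\[\tS_\psi=\{(s,a): s\in\GL(V)\text{ commutes with }L_F\times\SU(2),\ sV_\iota=V_{a\iota}\}.\]
We write $s$ for $(s,a)$, and say that $s$ lies over $a$. There is an exact sequence
\[1\to S_\psi\to\tS_\psi\to A(F)_\psi\to1,\]
where $A(F)_\psi$ is the stabilizer of the class of $\psi$. Let $\tG(F)_\psi$ be the preimage of $A(F)_\psi$ in $\tG(F)$.

We call $s$ over $a$ \emph{principal} if, for each $K$, the power $s^{r_K}$ is the identity on the summands above $K$. Then $V$ descends to $X/\langle a\rangle=\Hom_F(E^a,\bar F)$, and defines a parameter $\psi_s$ of $H_a$ with base change $\psi$. Every such parameter of $H_a$ comes from a principal $s$, unique up to $S_\psi$-conjugacy. Each $a\in A(F)_\psi$ has a principal lift. To obtain one, divide any lift $s$, above each $K$, by an $r_K$-th root of $s^{r_K}$ which is a polynomial in $s^{r_K}$.

For each field factor $C'$ of $C$, choose a lift $\lambda_{C'}\in\Q$ of the invariant of $D$ over $C'$. We call these numbers the \emph{slopes}. For $E_i$ above $C'$, the number $\lambda_i=[E_i:C']\lambda_{C'}$ lifts the invariant of $B_i$. Write $\psi_i=\bigoplus_jU_{ij}^{\oplus m_{ij}}$ with the $U_{ij}$ irreducible and distinct, so that $S_\psi=\prod\GL_{m_{ij}}(\C)$. If $\psi$ is relevant, then $\lambda_i\dim U_{ij}\in\Z$, and we put
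\[\xi_\psi=\prod_{i,j}{\det}_{ij}^{\,\lambda_i\dim U_{ij}}:S_\psi\to\C^\times.\]
This character is invariant under conjugation by $\tS_\psi$.

\section{The LLC for disconnected general linear groups}

Let $F$ be local. For a relevant parameter $\psi$, put
\[\cP_\psi=\tS_\psi\times_{A(F)}\tG(F).\]
This is an extension of $A(F)_\psi$ by $S_\psi\times G(F)$.

\begin{defn}\label{def:shintani}
A \emph{Shintani extension} of $\psi$ is a representation $\Pi$ of $\cP_\psi$ on the space of $I_\psi$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\Pi(s,g)=\xi_\psi(s)I_\psi(g)$ for $s\in S_\psi$ and $g\in G(F)$;
\item for every principal $s$ over $a$, the operator $\Pi(s,\cdot)$ over $\tG_a(F)$ has twisted character $\varepsilon(\psi)\,\Theta_{\psi_s}\circ\Nm$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:local}
Every relevant parameter $\psi$ has a Shintani extension $\Pi_\psi$. It is unique if $I_\psi$ is irreducible or standard.
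\end{thm}

Uniqueness is clear, since an operator on such a representation is determined by its twisted character. Existence is proved in Sections~5--7. We first derive the LLC.

For $\rho\in\Irr(\tS_\psi,\xi_\psi^{-1})$, the representation $\rho\otimes\Pi_\psi$ is trivial on $S_\psi$. It is therefore a representation of $\tG(F)_\psi$. If $\psi$ is an $L$-parameter, $\Pi_\psi$ passes to the Langlands quotient. In the following definition, $\bar\Pi_\psi$ denotes this quotient when $\psi$ is an $L$-parameter, and denotes $\Pi_\psi$ when $I_\psi$ is irreducible:
\[\bar\eta(\psi,\rho)=\rho\otimes\bar\Pi_\psi,\qquad\eta(\psi,\rho)=\Ind_{\tG(F)_\psi}^{\tG(F)}\bar\eta(\psi,\rho).\]

\begin{thm}\label{thm:llc}
The map $(\phi,\rho)\mapsto\eta(\phi,\rho)$ is a bijection from the $A(F)$-conjugacy classes of pairs, with $\phi$ a relevant $L$-parameter and $\rho\in\Irr(\tS_\phi,\xi_\phi^{-1})$, onto $\Irr(\tG(F))$. For every relevant $\psi$ with $I_\psi$ irreducible, every principal $s$ over $a$ and every regular $\delta\in\tG_a(F)$, we have
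\[\Theta_{\bar\eta(\psi,\rho)}(\delta)=\varepsilon(\psi)\,\tr\rho(s)\,\Theta_{\psi_s}(\Nm\delta).\]
\end{thm}

\begin{proof}
By (L1), the stabilizer of $\pi_\phi$ is $\tG(F)_\phi$. Let $\bar\eta$ be a $\pi_\phi$-isotypic representation of this group. Then $\Hom_{G(F)}(\bar\Pi_\phi,\bar\eta)$ is a representation of $\tS_\phi$ on which $S_\phi$ acts by $\xi_\phi^{-1}$. This construction is inverse to $\rho\mapsto\rho\otimes\bar\Pi_\phi$, and Clifford theory gives the bijection. The character identity follows from Definition~\ref{def:shintani}(ii).
\end{proof}

\begin{rmk}\label{rmk:kaletha}
Let $\phi$ be tempered and let $s$ be principal over $a$. The orthogonality relations for the characters of the $\rho$ turn \eqref{eq:charid} into
\[e(G)\sum_\rho\tr\rho(s^{-1})\,\Theta_{\bar\eta(\phi,\rho)}(\delta)=\sum_\gamma\Theta_{\phi_s}\big(\Nm(\gamma\delta\gamma^{-1})\big).\]
Here $\gamma$ runs over the classes in $\tG(F)_\phi/G(F)$ for which $\gamma\delta\gamma^{-1}$ lies over $a$. This is the form in which \cite{Kal22} writes the character identities, with $\xi_\phi^{-1}$ in the role of the character attached to the inner form.
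\end{rmk}

\section{Reductions and first cases}

\subsection{Reduction to a Galois extension}

\begin{lem}\label{lem:wreath}
It suffices to prove Theorem~\ref{thm:local} when $C=F$, the algebra $E$ is a Galois field extension of $F$, and $A=\Gal(E/F)$ fixes $\psi$. More precisely, $\psi$ has a Shintani extension if each $\psi_i$ has one for its stabilizer.
\end{lem}

\begin{proof}
Shintani extensions pull back along $A\to\Aut(E)$, so we may take $\tG=N$. Let $e_i$ be the idempotent of $E_i$, and let $V_i$ be the part of $V$ above $E_i$. Form a groupoid whose objects are the indices $i$. An arrow $i\to j$ is a pair $(s,x)$, where $x\in e_jDe_i$ has an inverse in $e_iDe_j$ and conjugates $E_i$ onto $E_j$, and $s:V_i\to V_j$ is an equivariant isomorphism covering this isomorphism of fields.

Let $F_i\subseteq E_i$ be the fixed field of the stabilizer of $\psi_i$ in the group of $C$-automorphisms of $E_i$. The automorphism group of the object $i$ is the group $\cP_{\psi_i}$ attached to $E_i/F_i$ and to the centralizer of $F_i$ in $e_iDe_i$, with slope $\lambda_i/[E_i:F_i]$. An arrow $i\to j$ transports $I_{\psi_i}$ to $I_{\psi_j}$, and Shintani extensions to Shintani extensions.

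In each connected component, choose a base object, a Shintani extension for it, and an arrow from it to every other object. This gives a functor $T$ with $T(i)=I_{\psi_i}$, whose restriction to each automorphism group is a Shintani extension. An element $(s,\delta)\in\cP_\psi$ over $a$ is a family of arrows $i\to ai$. Put
\[\Pi(s,\delta)=\sgn(a)\bigotimes_iT(s|_{V_i},\delta e_i),\]
where $\sgn(a)$ is the signature of $a$ on the set $\{i:\varepsilon(\psi_i)=-1\}$. This is a representation satisfying (i).

The trace of a tensor product of maps that permutes the factors cyclically is the trace of their composite. For principal $s$, a cycle of $a$ through $i$ therefore contributes $\varepsilon(\psi_i)$ times the corresponding factor of $\Theta_{\psi_s}\circ\Nm$. The product of $\sgn(a)$ with one sign $\varepsilon(\psi_i)$ for each cycle is $\varepsilon(\psi)$. This proves (ii).
\end{proof}

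We call the situation of the lemma the \emph{Galois case}, and assume it until Lemma~\ref{lem:unr}. We identify local groups with their points, and write $N_a$ for the coset over $a$. Let $d=[E:F]$, let $\lambda$ be the slope, and put
\[k=nd\lambda\in\Z.\]
For a scalar $z\in\C^\times\subseteq S_\psi$ we have $\xi_\psi(z)=z^k$. If $a$ has order $r$, then $\Nm\delta$ is the class of $\delta^r$. To restrict to a subgroup of $A$, we replace $F$ by its fixed field $F'$, the algebra $D$ by the centralizer of $F'$, and $\lambda$ by $[F':F]\lambda$. This changes neither $k$ nor $\xi_\psi$.

\subsection{Characters}

\begin{lem}\label{lem:char}
Let $\chi$ be an $A$-invariant character of $E^\times$, regarded as a parameter of degree one. There is a character $\Xi_\chi$ of $\tS_\chi\times_AN$ such that
\[\Xi_\chi(z,g)=z^k\chi(\Nrd g)\quad(z\in\C^\times,\ g\in G),\qquad \Xi_\chi(s,\delta)=\chi_s(\det\Nm\delta)\quad(s\text{ principal}).\]
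In particular, for $\delta\in N_a$ and every character $\omega$ of $\Gal(E/E^a)$,
\begin{equation}\label{eq:omega}
\omega(\det\Nm\delta)=\omega(a)^k.
\end{equation}
If $\psi$ has a Shintani extension, then so does $\psi\otimes\chi$.
\end{lem}

\begin{proof}
The pair $E\subseteq D$ is a twist of $E\subseteq\End_F(E^n)$ by a cocycle in $\GL_n(E)/\mathbb G_m$. The determinant carries this cocycle to $\GL_1(E)/\mathbb G_m$, and multiplies its Brauer class by $n$. Hence $\Nrd:G\to E^\times$ extends to a homomorphism from $N$ to the normalizer of $E$ in an algebra of degree $d$ and invariant $k/d$. That normalizer is the push-out
\[(E^\times\rtimes W_{E/F})/\{(y^{-k},y):y\in E^\times\}.\]
Let $(y,w)$ represent the image of $\delta\in N_a$. If $s\in\tS_\chi$ lies over $a$, then $s\circ w$ preserves the line $V_\iota$ of a fixed embedding $\iota$, and acts on it by a scalar $s_w$. Put $\Xi_\chi(s,\delta)=\chi(y)s_w^k$. Replacing $w$ by $y'w$ multiplies $s_w$ by $\chi(y')$, so this is well defined. It is a character with the first property.

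If $s$ is principal, then $\chi_s(w)=s_w$. The image of $w$ in $W_{E^a}^{\rm ab}=(E^a)^\times$ is its transfer $w^r$. Since $\det\Nm\delta=(y,w)^r=N_{E/E^a}(y)\,(w^r)^k$, the second property follows. Taking $\chi=1$ gives \eqref{eq:omega}.

Finally, $\tS_{\psi\otimes\chi}$ is the quotient of $\tS_\psi\times_A\tS_\chi$ by the pairs of scalars $(z,z^{-1})$. Each of its principal elements is the image of a pair of principal elements. Thus $\Pi_\psi\otimes\Xi_\chi$ is a Shintani extension of $\psi\otimes\chi$.
\end{proof}

\subsection{Parabolic induction}

\begin{lem}\label{lem:ind}
Let $a\in A$ and $n=\sum n_j$. Let $\Theta$ be the character of $\GL_n(E^a)$ induced from characters $\Theta_j$ of the groups $\GL_{n_j}(E^a)$. If some $d\lambda n_j$ is not an integer, then $\Theta\circ\Nm=0$. Otherwise, choose orthogonal idempotents $e_j\in B$ of reduced rank $n_j$, and let $N_j$ be the normalizer of $E$ in $(e_jDe_j)^\times$. Then $\Theta\circ\Nm$ is obtained by normalized induction from the function $\prod_j\Theta_j\circ\Nm$ on $\prod_jN_{j,a}$.
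\end{lem}

\begin{proof}
Let $\delta\in N_a$ be regular and put $\gamma=\delta^r$. The character induced to $N_a$ is a sum over the parabolic subgroups of $G$ of type $(n_j)$ that are normalized by $\delta$. Each term is weighted by $|\det(1-\mathrm{Ad}\,\delta\mid\mathfrak g/\mathfrak m)|^{-1/2}$, where $\mathfrak m$ is the Lie algebra of the $\delta$-stable Levi factor. These parabolic subgroups correspond to the decompositions of $1$ into $\delta$-fixed idempotents of ranks $n_j$ in $E[\gamma]$, that is, to such decompositions in $E^a[\gamma]$. The same decompositions index the formula for $\Theta(\Nm\delta)$. If there is one, then $B$ has idempotents of ranks $n_j$, and so $d\lambda n_j\in\Z$. The weights agree, because an $a$-semilinear automorphism $u$ of an $E$-vector space satisfies $\det_{E^a}(1-u)=\det_E(1-u^r)$.
\end{proof}

\begin{cor}\label{cor:vanish}
If $\phi'$ is an $L$-parameter over $E^a$ whose restriction to $E$ is not relevant, then $\Theta_{\phi'}\circ\Nm=0$.
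\end{cor}

\begin{proof}
By Lemma~\ref{lem:ind}, we may assume that $\phi'$ is irreducible. Its restriction is a sum of $\ell$ conjugate irreducible representations, and $\phi'\cong\phi'\otimes\omega$ for a character $\omega$ of $\Gal(E/E^a)$ of order $\ell$. Non-relevance means that $\ell\nmid k$. Now apply \eqref{eq:omega}.
\end{proof}

We call $\psi$ an \emph{orbit} if it is bounded and multiplicity-free, and $A$ permutes its irreducible constituents transitively.

\begin{cor}\label{cor:orbit}
Every $A$-invariant parameter is a sum of twists of orbits by real powers of $|\cdot|$. It has a Shintani extension if these orbits do.
\end{cor}

\begin{proof}
The first assertion is clear, and Lemma~\ref{lem:char} handles the twists. Suppose that $\psi=\psi'\oplus\psi''$ with $I_\psi=I_{\psi'}\times I_{\psi''}$, and that both summands are invariant and have Shintani extensions. Parabolic induction of $\Pi_{\psi'}\otimes\Pi_{\psi''}$ gives a representation of $(\tS_{\psi'}\times_A\tS_{\psi''})\times_AN$ on $I_\psi$. The character $\xi_\psi$ is invariant and restricts to $\xi_{\psi'}\xi_{\psi''}$. So this representation extends uniquely to a representation $\Pi$ of $\cP_\psi$ satisfying (i).

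By Lemma~\ref{lem:ind}, property (ii) holds for block diagonal principal $s$. Let $s$ be any principal element over $a$. Each irreducible constituent of $\psi_s$ restricts to a multiplicity-free $\langle a\rangle$-orbit. Hence $\psi_s$ is the sum of a descent of $\psi'$ and a descent of $\psi''$, and $s$ is $S_\psi$-conjugate to a block diagonal element. Such a conjugation does not change $\Pi(s,\cdot)$.
\end{proof}

\subsection{Explicit cases}

\begin{lem}\label{lem:split}
Theorem~\ref{thm:local} holds if $B$ is split. It also holds if $F$ is archimedean.
\end{lem}

\begin{proof}
Let $B$ be split. We may assume that $\psi$ is bounded. Write $D=M_n(D_0)$, with $E\subseteq D_0$ embedded diagonally, and let $N_0$ be the normalizer of $E$ in $D_0^\times$. Then $N=\GL_n(E)N_0$. For $s$ and $x\in N_0$ over $a$, put
\[\Pi(s,gx)=\Xi_{\det\psi}(\det s,x)\,I^*_\psi(g)\,I_a.\]
Here $\det s\in\tS_{\det\psi}$ is the map induced on $\bigoplus_\iota\bigwedge^nV_\iota$, and $\Xi$ is formed for $D_0$. Since $\det\psi$ is the central character of $I_\psi^*$, this is a well-defined representation, and it satisfies (i).

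We have $(gx)^r=g\,a(g)\cdots a^{r-1}(g)\,x^r$, with $x^r\in(E^a)^\times$. For principal $s$, the scalar $\Xi_{\det\psi}(\det s,x)$ is the value at $x^r$ of the central character of $I^*_{\psi_s}$. So (ii) follows from (L2).

If $F$ is archimedean and $B$ is not split, then $E=\R$ and $A=1$, and the theorem is (L1).
\end{proof}

When $\lambda=0$, we have $N=\GL_n(E)\rtimes A$, and the formula gives $\Pi_\psi(s,a)=I_a$ for bounded $\psi$ and every $s$ over $a$.

\begin{lem}\label{lem:st}
For $p$-adic $F$, the parameter of the Steinberg representation $\St$ has a Shintani extension.
\end{lem}

\begin{proof}
Here $\tS_\phi=\C^\times\times A$. The group $N$ acts on each flag variety $P\backslash G$, and hence on the standard resolution of $\St$ by the spaces $C^\infty(P\backslash G)$. This extends $\St$ to a representation $\widetilde\St$ of $N$. Its character is $\sum_P(-1)^{m-b(P)}\Theta_{C^\infty(P\backslash G)}$, where $b(P)$ is the number of blocks of $P$ and $m$ is as in (L1). The Steinberg character of $\GL_n(E^a)$ is the analogous sum with $n$ in place of $m$.

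By Lemma~\ref{lem:ind}, its composite with $\Nm$ is $(-1)^{n-m}\Theta_{\widetilde\St}$ on $N_a$. Together with \eqref{eq:omega}, this shows that $\Pi((z,a),\delta)=z^k\,\widetilde\St(\delta)$ is a Shintani extension.
\end{proof}

\begin{lem}\label{lem:unr}
Let $F$ be $p$-adic and $\tG=\GL_n(E)\rtimes A$, with $E$ \'etale and all slopes zero. Suppose that $I_\psi$ is irreducible and spherical. Then $\Pi_\psi(s,a)$ fixes the spherical vector for every $s$ over $a$.
\end{lem}

\begin{proof}
By the construction in Lemma~\ref{lem:wreath}, it suffices to treat the Galois case. There $\psi$ is a sum of invariant irreducible parameters. The standard module of $I_\psi$ is an unramified principal series, on which $\Pi_\psi(s,a)$ is induced by $f\mapsto f\circ a^{-1}$, because this map preserves Jacquet's Whittaker functional. It fixes the spherical vector.
\end{proof}

\section{The twisted trace formula}

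In this section $F$ is a number field. For $\delta\in\tG(F)$ and an automorphic form $f$ on $G$, put
\[(\cA(\delta)f)(h)=f(\delta^{-1}h\delta).\]
If $\delta$ lies over $a$, then $\cA(\delta)$ maps $\pi_\psi$ onto $\pi_{a\psi}$.

\subsection{Cyclic extensions}
Suppose that $C=F$, and that $E/F$ is a cyclic field extension of degree $r$ with generator $a$. Let $\psi_0=\mu_0\boxtimes\nu_q$ be a discrete parameter of $H=\GL_n$ over $F$. Its base change is
\[\psi=\boxplus_{j\in\Z/\ell}\ a^j\mu\boxtimes\nu_q.\]
Assume that $\psi$ is relevant at every place. Then the index of $B$ divides $n/\ell$. So $D=M_\ell(D_1)$, with $E\subseteq D_1$ embedded diagonally. Let $B_1$ and $N_1$ be the centralizer and normalizer attached to $D_1$. Let $\pi_j$ be the automorphic representation of $B_1^\times$ with parameter $a^j\mu\boxtimes\nu_q$. The representation $I=\pi_0\times\cdots\times\pi_{\ell-1}$ is irreducible, with local components $I_{\psi_v}$.

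For $x\in N_1(F)$ over $a$ and $f\in I$, the function $h\mapsto\cA(x)^{\otimes\ell}f(x^{-1}hx)$ lies in $\pi_1\times\cdots\times\pi_{\ell-1}\times\pi_0$. Let $\Omega(x)f\in I$ be its image under the standard global intertwining operator, which is holomorphic and unitary at this point. Then $\Omega(gx)=I(g)\Omega(x)$ defines an operator over $\tG_a(\A)=G(\A)x$.

\begin{prop}\label{prop:TF}
The twisted character of $\Omega$ is $\prod_v\Theta_{\psi_{0,v}}\circ\Nm$.
\end{prop}

\begin{proof}
After a twist by an imaginary power of $|\Nrd_D|$, we may assume that the central character is trivial on the diagonal $\R_{>0}$. We apply the stabilization of the twisted trace formula \cite[X.8.1]{MW16}, \cite{HD26} to $(G,\tG_a)$. Since $H^1(F_v,G)=1$, the $K$-space used there has one component.

We first list the elliptic endoscopic data. The group $\widehat G$ is $\GL_n(\C)^r$, and $\ker^1(W_F,Z(\widehat G))=1$. We may therefore assume that the semisimple element $s\in\widehat G\rtimes a$ of a datum is centralized by the extension of $W_F$ belonging to that datum. The eigenspaces of $s^r$ then give a Galois fixed central torus in the dual endoscopic group, whose rank is the number of eigenvalues. So the datum is elliptic only if $s^r$ is scalar. In that case it is equivalent to the datum given by $H$ and the diagonal embedding.

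For this datum, classes correspond by $\Nm$, and spherical Hecke algebras correspond by base change. Each regular $\delta$ has exactly one norm. By the Weyl integration formulas, there are functions $\Delta_v$, formed from the transfer factors, such that the transfer $f_v^H$ of a test function $f_v$ satisfies
\[\Theta(f_v^H)=\int f_v(\delta)\,\Delta_v(\delta)\,\Theta(\Nm\delta)\,d\delta\]
for every character $\Theta$ of $H(F_v)$. The trace formula of $H$ is already stable. The stabilization therefore reads
\begin{equation}\label{eq:stab}
I_{\rm disc}^{\tG_a}(f)=\iota\,I^H_{\rm disc}(f^H)
\end{equation}
for a constant $\iota$. It remains true when we keep only the terms whose Satake parameters for $G$, outside a large finite set of places, are those of $\psi$ (cf.\ \cite[Lemma~3.3.1]{Art13}).

The left side of \eqref{eq:stab} is \cite{LW13}, \cite[(3.1.1)]{Art13}
\[\sum_M|W(M)|^{-1}\sum_{w}|\det(w-1\mid\mathfrak a_M/\mathfrak a_G)|^{-1}\tr\big(M_P(w,0)\,I_P(f)\big).\]
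Here $M$ runs over the conjugacy classes of Levi subgroups, $w$ runs over the regular elements of the Weyl set of $M$ in $\tG_a$, and $I_P$ is induced from the discrete spectrum of $M$. The distribution $I^H_{\rm disc}$ is given by the same formula for $H$.

By (G1), the terms on the left that belong to $\psi$ have $M=(B_1^\times)^\ell$, and are indexed by the $\ell!$ orderings of the $\pi_j$. Each ordering is fixed by exactly one $w$. This $w$ acts on $\mathfrak a_M$ as an $\ell$-cycle, so the determinant has absolute value $\ell$. By the functional equations of the intertwining operators, all these terms are equal. As $|W(M)|=\ell!$, their sum is $\ell^{-1}\tr\Omega(f)$.

On the right, a term from a proper Levi subgroup is induced from several copies of one discrete representation. It cannot contribute, because the constituents of $\psi$ are distinct. By (G2), the remaining terms are the $r/\ell$ twists of $\psi_0$ by characters $\omega$ of $\Gal(E/F)$. They contribute equally. Indeed, $\det\Nm(gx)$ is the product of $N_{E/F}(\Nrd g)$ and $\det\Nm x\in F^\times$, so $\omega\circ\det\circ\Nm$ is trivial on $\tG_a(\A)$. Thus
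\[\tr\Omega(f)=\iota r\prod_v\int f_v\,\Delta_v\cdot(\Theta_{\psi_{0,v}}\circ\Nm).\]
Apply this to the parameter $\psi_0=1\boxtimes\nu_n$ of the trivial representation. Both the twisted character of $\Omega$ and $\Theta_{\psi_{0,v}}$ are then $1$. We find that each $\Delta_v$ is constant and that $\iota r\prod_v\Delta_v=1$. This proves the proposition.
\end{proof}

\subsection{Normalized operators}

\begin{lem}\label{lem:globalize}
In the $p$-adic Galois case, there exist a Galois extension of number fields $\dot E/\dot F$ with group $A$, and two places $v,w$ of $\dot F$ at each of which the completion is $E/F$ with its action of $A$. There is also a central simple $\dot F$-algebra $\dot D\supseteq\dot E$ of degree $nd$, with slopes $\lambda$ at $v$, $-\lambda$ at $w$, and $0$ elsewhere.
\end{lem}

\begin{proof}
Take a dense number field in $E$, and form the compositum of its $A$-conjugates. This gives an extension with group $A$ and one place of the required kind. Now pass to a quadratic extension of the base in which this place splits. The stated invariants define a Brauer class. Its restriction to $\dot E$ has index dividing $n$, so the class contains an algebra of degree $nd$ containing $\dot E$.
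\end{proof}

\begin{cor}\label{cor:normalized}
In the $p$-adic Galois case, let $\psi$ be bounded and relevant, and let $s$ be principal over $a$. There is a unique operator $\Pi^\natural(s,\cdot)$ over $N_a$ on $I_\psi$ with twisted character $\varepsilon(\psi)\,\Theta_{\psi_s}\circ\Nm$.
\end{cor}

\begin{proof}
We may take $F=E^a$. By Lemma~\ref{lem:ind}, we may assume that $\psi_s=\phi_0\boxtimes\nu_q$ is irreducible. Use the data of Lemma~\ref{lem:globalize}. By (G3), choose a cuspidal $\mu_0$ whose parameters at $v$ and $w$ are unramified twists of $\phi_0$. The base change of $\mu_0\boxtimes\nu_q$ is relevant everywhere.

The operator $\Omega$ is a tensor product of local operators, and its twisted character is non-zero. Proposition~\ref{prop:TF} therefore shows that the factor at $v$ of its right side is a non-zero multiple of the twisted character of the local component. Remove the unramified twist by Lemma~\ref{lem:char}.
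\end{proof}

We call $\Pi^\natural(s,\cdot)$ the \emph{normalized operator}. If a Shintani extension exists, it agrees with $\Pi^\natural$ on principal elements.

\subsection{The product formula}
Let $\tG$ again be an arbitrary group of Section~3 over the number field $F$. Choose slopes at all places, almost all zero. Let $\psi$ be a relevant discrete parameter of $G$, fixed by $a\in A(F)$. By (G2), applied to one field factor in each cycle of $a$, there is a discrete parameter $\psi_a$ of $H_a$ with base change $\psi$. At each place $v$, choose a principal $s_{a,v}\in\tS_{\psi_v}$ that gives $\psi_{a,v}$.

\begin{prop}\label{prop:product}
For each $v$, let $\Pi_v(s_{a,v},\cdot)$ be an operator on $I_{\psi_v}$ with twisted character $\varepsilon(\psi_v)\,\Theta_{\psi_{a,v}}\circ\Nm$. Then, for $\delta\in\tG_a(F)$,
\[\cA(\delta)|_{\pi_\psi}=\bigotimes_v\Pi_v(s_{a,v},\delta).\]
\end{prop}

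\begin{proof}
The tensor product makes sense by Lemma~\ref{lem:unr}. Extend $\cA$ to an operator over $\tG_a(\A)$ by $g\delta\mapsto\pi_\psi(g)\cA(\delta)$. As in Lemma~\ref{lem:wreath}, its twisted character is a product over the cycles of $a$ on the field factors of $E$. The factor for a cycle of length $\ell'$ through $i$ is computed from $\cA(\delta^{\ell'})$ on $\pi_{\psi_i}$. Proposition~\ref{prop:TF}, with $\ell=1$, applies to this factor. So the twisted character is $\prod_v\Theta_{\psi_{a,v}}\circ\Nm$.

The case $a=1$ gives $\prod_v\varepsilon(\psi_v)=1$. The two operators in the statement therefore have the same twisted character. Since $\pi_\psi$ is irreducible, they are equal.
\end{proof}

\section{Construction of the LLC}

By Section~5, it remains to prove Theorem~\ref{thm:local} in the $p$-adic Galois case, for $\psi$ an orbit.

\subsection{Discrete series}

\begin{prop}\label{prop:ds}
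An irreducible bounded $A$-invariant $L$-parameter $\phi$ has a Shintani extension.
\end{prop}

\begin{proof}
Here $S_\phi=\C^\times$. For $z\in\C^\times$ and principal $s$, put $\Pi(zs,\delta)=z^k\Pi^\natural(s,\delta)$. Two principal elements over $a$ differ by a scalar $\omega(a)$, where $\omega$ is the character of $\Gal(E/E^a)$ by which their descents differ. So $\Pi$ is well defined by \eqref{eq:omega}. It has properties (i) and (ii). By Schur's lemma,
\[\Pi(s,\delta)\,\Pi(s',\delta')=\beta(a,b)\,\Pi(ss',\delta\delta')\]
for a $2$-cocycle $\beta$ of $A$, where $s$ and $s'$ lie over $a$ and $b$. We must show that $\beta=1$.

\emph{Suppose first that $A$ is nilpotent.} Take $\dot E/\dot F$ and $\dot D$ from Lemma~\ref{lem:globalize}. The group $\tS_\phi$ is a central extension of $A$ by $\C^\times$. By Tate's theorem that $H^2(\Gal(\bar{\dot F}/\dot F),\Q/\Z)=0$ \cite[\S6]{Ser77}, every class in $H^2(A,\C^\times)$ is the transgression of an $A$-invariant Hecke character of $\dot E$ of finite order. Such a character $\chi$ defines an extension $\tS_\chi$ of $A$ by $\C^\times$, as in the local case. This extension is canonically isomorphic to both $\tS_{\chi_v}$ and $\tS_{\chi_w}$, since the decomposition groups are $A$. Choose $\chi$ so that $\tS_\chi$ and $\tS_\phi$ have the same class. Then $\tS_{\phi\otimes\chi_v^{-1}}$ splits, so $\phi\otimes\chi_v^{-1}$ extends to an irreducible bounded representation $\phi'$ of $L_F$.

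By (G3), choose a cuspidal representation $\mu'$ of $\GL_n(\A_{\dot F})$ which, up to unramified twists, has parameter $\phi'$ at $v$ and is Steinberg at $w$. Every subgroup of $A$ is subnormal. So $\mu'$ has a base change $\mu'_K$ to every intermediate field $K$, obtained through cyclic extensions. These are cuspidal, being twisted Steinberg at $w$. Put $\mu=\mu'_{\dot E}\otimes\chi$. Unramified twists do not affect $\beta$, by Lemma~\ref{lem:char}, so we may assume that $\mu_v$ has parameter $\phi$. The parameter of $\mu_w$ has a Shintani extension by Lemmas~\ref{lem:st} and~\ref{lem:char}.

For each $a$, choose a principal $z_a\in\tS_\chi$ over $a$, that is, a descent $\chi_a$ of $\chi$ to $\dot E^a$. Write $z_az_b=\zeta(a,b)z_{ab}$ with $\zeta(a,b)\in\C^\times$. We use $\mu'_{\dot E^a}\otimes\chi_a$ as the descent of $\mu$. At $u=v,w$, the parameter of $\mu'_u$ gives a homomorphic section of the centralizer of its restriction. The element $s_{a,u}$ is the tensor product of the value of this section at $a$ with $z_a$. Hence
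\[s_{a,u}s_{b,u}=\zeta(a,b)\,s_{ab,u}\qquad(u=v,w).\]
At any other place $u$, a Shintani extension exists by Lemmas~\ref{lem:wreath} and~\ref{lem:split}. The slope there is zero, so $\Pi_u(s,\delta)$ does not depend on $s$.

Now substitute Proposition~\ref{prop:product} into $\cA(\delta)\cA(\delta')=\cA(\delta\delta')$. The place $v$ contributes $\beta(a,b)\zeta(a,b)^k$, the place $w$ contributes $\zeta(a,b)^{-k}$, and all other places contribute $1$. Thus $\beta=1$.

\emph{Now let $A$ be arbitrary.} We have shown that $\beta=1$ on every nilpotent subgroup. The class of $\beta$ is trivial on the Sylow subgroups, and hence is trivial. So $\Pi=f\cdot\Pi_0$, where $\Pi_0$ is a representation of $\cP_\phi$ satisfying (i), and $f:A\to\C^\times$ is a function which restricts to a homomorphism on every nilpotent subgroup.

Let $(s',\gamma)\in\cP_\phi$ lie over $b$, and let $s$ be principal over $a$. The isomorphism $b:E^a\to E^{bab^{-1}}$ carries $\phi_s$ to $\phi_{s'ss'^{-1}}$, and carries $\Nm\delta$ to $\Nm(\gamma\delta\gamma^{-1})$. By the uniqueness in Corollary~\ref{cor:normalized},
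\[\Pi_0(s',\gamma)\,\Pi(s,\delta)\,\Pi_0(s',\gamma)^{-1}=\Pi(s'ss'^{-1},\gamma\delta\gamma^{-1}).\]
Hence $f$ is a class function. Elementary groups are nilpotent, so $f$ is a virtual character by Brauer's theorem \cite[Theorem~8.4]{Isa}. Since $|f|=1$ and $f(1)=1$, it is an irreducible character of degree one. Thus $\beta=1$.
\end{proof}

\subsection{Tempered orbits}

\begin{prop}\label{prop:temp}
A relevant orbit $\phi=\bigoplus_{i\in Y}\phi_i$ which is an $L$-parameter has a Shintani extension.
\end{prop}

\begin{proof}
Put $t=|Y|$, $n_1=n/t$ and $k_1=n_1d\lambda\in\Z$. Write $D=M_t(D_1)$, with $E\subseteq D_1$ embedded diagonally, and let $B_1$ and $N_1$ be attached to $D_1$. Then $N=G\,N_1$. Let $\pi_i$ be the discrete series representation of $B_1^\times$ with parameter $\phi_i$.

Fix, for the whole proof, the data $\dot E/\dot F$, $v$, $w$, $\dot D_1$ that Lemma~\ref{lem:globalize} gives for $D_1$. Let $\dot B_1$ be the centralizer of $\dot E$. A star will denote the corresponding object for the split algebra, with slope zero. We identify $\dot E\subseteq\dot D_1$ with the split pair over the adeles away from $v$ and $w$.

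\emph{Step 1. Intertwining operators.}
For discrete series $\tau,\tau'$ of $B_1^\times$, consider the standard operator
\[J:\tau|\cdot|^\sigma\times\tau'\to\tau'\times\tau|\cdot|^\sigma,\]
defined by the permutation matrix and a Haar measure on $B_1$. Its composite with the opposite operator is a scalar $j(\tau,\tau';\sigma)$. Let $J^*$ and $j^*$ be the same objects for the Jacquet--Langlands transfers.

The ratio $j/j^*$ is a positive constant, independent of $\tau$, $\tau'$ and $\sigma$ \cite{AP05}. We recall a global proof, in the manner of \cite{MS00}. Globalize $B_1$ so that it ramifies at just one further place, of another residue characteristic. Globalize $\tau$ and $\tau'$ so that they are unramified twists of $\St$ there. By the global functional equations for the two forms, $j/j^*$ is, up to a constant depending only on the measures, the inverse of a translate of the ratio for $(\St,\St)$ at that place. These are rational functions of $q^{-\sigma}$ for powers $q$ of different primes, so both are constant.

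Choose local measures on $\dot B_1^*$ whose product has covolume one. Use the same measures on $\dot B_1$ away from $v$ and $w$. At $v$, choose the measure for which $j=j^*$. At $w$, choose the measure which makes the covolume one. The global functional equations then give $j=j^*$ at $w$ also.

At $v$ and at $w$, fix a Galois invariant additive character. Let $c(\tau,\tau';\sigma)$ be the local coefficient of the transfers, so that $R^*=cJ^*$ preserves Jacquet's Whittaker functionals. The operator $R^*$ is unitary for imaginary $\sigma$, and is inverse to the opposite operator \cite[\S3]{Sha81}. Since $j=j^*$, the same holds for $R=cJ$. In particular, $R$ is holomorphic at $\sigma=0$, and we evaluate it there. The braid relations follow from those for $J$. We obtain a transitive system of isomorphisms $R$ between the products of given discrete series in all possible orders.

At $w$, the representation $\St\times\St$ is irreducible, so $R$ acts on it by a sign $\epsilon_0$. The same sign occurs if both factors are twisted by the same unramified character.

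\emph{Step 2. A representation of $\cP_\phi$.}
Let $V_i\subseteq V$ be the summand belonging to $\phi_i$. Consider the groupoid on $Y$ whose arrows $i\to ai$ are the pairs $(s_i,x)$, with $x\in N_1$ over $a$ and $s_i:V_i\to V_{ai}$ an equivariant isomorphism over $a$. Apply Proposition~\ref{prop:ds} to the stabilizers. As in Lemma~\ref{lem:wreath}, we obtain a functor $T$ with $T(i)=\pi_i$, which restricts to the Shintani extension on each automorphism group.

Order $Y$, and realize $I_\phi$ as the product of the $\pi_i$ in this order. For $s\in\tS_\phi$ and $x\in N_1$ over $a$, and for $g\in G$, put
\begin{equation}\label{eq:Piprime}
\Pi'(s,gx)f=I_\phi(g)\,R\Big[h\mapsto\Big(\bigotimes_iT(s|_{V_i},x)\Big)f(x^{-1}hx)\Big].
\end{equation}
The function in brackets lies in the product of the $\pi_{ai}$, and $R$ restores the original order.

Conjugation by $x$ preserves the Haar measure on $B_1$ and fixes permutation matrices. The local coefficients are invariant under $A$. Hence the operation in brackets commutes with the operators $R$, and $\Pi'$ is a representation of $\cP_\phi$. It satisfies (i), and the choice of order is immaterial.

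Put $\epsilon_1=(-1)^{k_1}\epsilon_0$. We claim that for principal $s$ over $a$,
\begin{equation}\label{eq:claim}
\Pi'(s,\cdot)=\epsilon_1^{\,t-|Y/\langle a\rangle|}\,\Pi^\natural(s,\cdot).
\end{equation}
The factor on the right is either $1$ for all $a$, or the signature of $a$ on $Y$. In both cases it is a character of $A$, and its product with $\Pi'$ is the required Shintani extension.

To prove \eqref{eq:claim}, order $Y$ so that each cycle of $a$ is listed consecutively and in cyclic order. Then $\Pi'(s,\cdot)$ is induced from the operators attached to the cycles. By Lemma~\ref{lem:ind}, it suffices to show that the ratio $\Pi'/\Pi^\natural$ for a cycle $\phi_0,\dots,\phi_{\ell-1}$ is $\epsilon_1^{\ell-1}$. We now work over $\dot E^a$ with this cycle alone.

\emph{Step 3. Comparison with the split form.}
The element $s^\ell$ descends $\phi_0$ to a parameter $\phi_0'$ over $E^{a^\ell}$, and $\phi_s$ is induced from $\phi_0'$. Choose a cuspidal $\mu'$ over $\dot E^{a^\ell}$ which, up to unramified twists, has parameter $\phi'_0$ at $v$ and is Steinberg at $w$. An unramified twist does not change the ratio, so we may assume that there is none at $v$.

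Let $\mu$ be the base change of $\mu'$ to $\dot E$, and let $\mu_0$ be its automorphic induction to $\dot E^a$. Then $\mu$ is cuspidal, and its conjugates $a^j\mu$, for $j\in\Z/\ell$, are distinct at $v$. So $\mu_0$ is cuspidal with base change $\boxplus_ja^j\mu$. Proposition~\ref{prop:TF} applies to $\mu_0$, both for $M_\ell(\dot D_1)$ and for the split algebra. Let $\dot\pi_j$ be the automorphic representation of $\dot B_1^\times$ with parameter $a^j\mu$.

At each place $u$, choose isomorphisms $T_{j,u}(x):\dot\pi_{j,u}\to\dot\pi_{j+1,u}$, indexed by the local points $x$ of $N_1$ over $a$ and compatible with left and right multiplication by $B_1^\times$. We require that their composite around the cycle be the Shintani extension of $\mu_u$, evaluated at the principal element over $a^\ell$ that is given by $\mu'_u$. At $v$, we take the maps $T$ of Step~2. At almost all places, we take maps preserving the spherical vectors. Away from $v$ and $w$, we use the same maps for both forms.

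By Proposition~\ref{prop:product} for $a^\ell$, the composite of the $\bigotimes_uT_{j,u}(x)$ around the cycle is $\cA(x^\ell)$, for rational $x$. After rescaling the factorizations $\dot\pi_j\cong\bigotimes'_u\dot\pi_{j,u}$, we therefore have $\cA(x)=\bigotimes_uT_{j,u}(x)$ on each $\dot\pi_j$.

The global intertwining operator that enters $\Omega$ has the form $R_v\otimes R_w\otimes Q$. Here $Q$ is the meromorphic continuation of the product of the standard operators at the other places, divided by the local coefficients at $v$ and $w$. It is the same for both forms. It is holomorphic at $0$, since the global operator, $R_v$ and $R_w$ are unitary there. Thus
\[\Omega=\Omega_v\otimes\Omega_w\otimes\Omega^{vw},\qquad\Omega^*=\Omega_v^*\otimes\Omega_w^*\otimes\Omega^{vw},\]
with the same third factor. The factors at $v$ and $w$ are given by formula \eqref{eq:Piprime} with the maps $T_{j,u}$, and $\Omega_v=\Pi'(s,\cdot)$.

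For $u=v,w$, let $y_u$ be the ratio of $\Omega_u$ to the normalized operator attached to $\mu_{0,u}$. Define $y_u^*$ likewise. The Kottwitz signs at $v$ and $w$ are equal. So Proposition~\ref{prop:TF}, applied to both forms, gives
\[y_vy_w=y_v^*y_w^*.\]
For the split form, the composite of the $T^*_{j,u}(a)$ around the cycle is $I_{a^\ell}$. We can therefore choose Whittaker functionals on the $\dot\pi^*_{j,u}$ which these maps carry into one another. Then $\Omega_u^*(a)$ preserves Jacquet's functional, so it is $I_a$. By (L2), $y_u^*=1$. Hence $y_v=y_w^{-1}$.

\emph{Step 4. The auxiliary place.}
At $w$, the representation $\mu'$ is the base change of $\tau_0=\St\otimes|\det|^\sigma$ over $E^a$, for some imaginary $\sigma$. All the $\dot\pi_{j,w}$ are the same twisted Steinberg representation $\tau$. Let $\Pi_\tau$ be its Shintani extension, and let $s_0$ be the principal element over $a$ given by $\tau_0$. We may take $T_{j,w}(x)=\Pi_\tau(s_0,x)$ for every $j$.

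The operator $R_w$ is a product of $\ell-1$ operators for adjacent transpositions, so it is the scalar $\epsilon_0^{\ell-1}$. By Lemma~\ref{lem:ind}, the twisted character of $\Omega_w$ is therefore $\epsilon_0^{\ell-1}e(B_{1,w}^\times)^\ell$ times $\Theta_{\tau_0\times\cdots\times\tau_0}\circ\Nm$.

On the other hand, $\mu_{0,w}$ is the product of the $\tau_0\otimes\omega$, where $\omega$ runs over the $\ell$ characters of $\Gal(E^{a^\ell}/E^a)$. By Lemma~\ref{lem:ind} and \eqref{eq:omega}, these twists multiply the transferred character by $\prod_\omega\omega(a)^{-k_1}=(-1)^{(\ell-1)k_1}$. Hence $y_w=\epsilon_1^{\ell-1}$, and so $y_v=\epsilon_1^{\ell-1}$. The sign $\epsilon_1$ was fixed before $a$ and the cycle were chosen. This proves \eqref{eq:claim}.
\end{proof}

By Corollary~\ref{cor:orbit} and Lemma~\ref{lem:wreath}, Theorem~\ref{thm:local} now holds for all $L$-parameters.

\subsection{Arthur parameters}

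\begin{prop}\label{prop:arthur}
Every relevant orbit $\psi$ has a Shintani extension.
\end{prop}

\begin{proof}
Write $\psi=\varrho\boxtimes\nu_l\boxtimes\nu_q$, where $\varrho=\bigoplus_{i\in Y}\varrho_i$ is an orbit of representations of $W_E$. Then $\tS_\psi=\tS_\varrho$. Let $s$ be principal over $a$. The descent $\varrho_s$ has one irreducible constituent $\varrho_O$ for each cycle $O$ of $a$ on $Y$. By (L3),
\begin{equation}\label{eq:tadic}
\Theta_{\psi_s}\circ\Nm=\sum_{(\mathfrak m_O)}\Big(\prod_Oc_{\mathfrak m_O}\Big)\,\Theta_{\bigoplus_O\varrho_O\otimes\mathfrak m_O}\circ\Nm.
\end{equation}
The restrictions to $E$ of the $L$-parameters on the right are pairwise distinct, since the $\varrho_i$ are bounded and distinct. By Corollary~\ref{cor:vanish}, a term vanishes if its restriction is not relevant. Otherwise, by the case of $L$-parameters, $\Theta_{\bigoplus\varrho_O\otimes\mathfrak m_O}\circ\Nm$ is $e(G)$ times the twisted character of the Shintani extension on the corresponding standard module.

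Let $\phi$ be the $L$-parameter with $\pi_\phi=I_\psi$. Take $a=1$ in \eqref{eq:tadic}. The standard module $I_\phi$ has coefficient one in the expansion of $\pi_\phi$, so $\phi=\bigoplus_i\varrho_i\otimes\mathfrak m_i$ for some family $(\mathfrak m_i)$. Since $I_\psi$ is $A$-invariant, so is $\phi$, and all the $\mathfrak m_i$ are equal to one $\mathfrak m$. Thus
\[\phi=\varrho\otimes\mathfrak m,\qquad\varepsilon(\psi)=e(G)\,c_{\mathfrak m}^{|Y|}.\]
The homomorphism $s\mapsto s\otimes1$ from $\tS_\psi$ to $\tS_\phi$ preserves principal elements, and pulls $\xi_\phi$ back to $\xi_\psi$. So $\Pi'(s,\delta)=\bar\Pi_\phi(s\otimes1,\delta)$ is a representation of $\cP_\psi$ on $I_\psi$ satisfying (i).

For principal $s$, Corollary~\ref{cor:normalized} gives $\Pi^\natural(s,\cdot)=y\,\Pi'(s,\cdot)$ for a scalar $y$. Compare the coefficients of the twisted character of $I_\phi$ on the two sides of \eqref{eq:tadic}. We obtain $\varepsilon(\psi)\,y=e(G)\,c_{\mathfrak m}^{|Y/\langle a\rangle|}$, that is,
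\[y=c_{\mathfrak m}^{\,|Y|-|Y/\langle a\rangle|}.\]
This is a character of $A$, and its product with $\Pi'$ is a Shintani extension.
\end{proof}

The proof of Theorem~\ref{thm:local}, and hence of Theorem~\ref{thm:llc}, is complete.

\section{The multiplicity formula}

\subsection{Packets and the pairing}
Let $F$ be a number field, and let $\tG$ be any group of Section~3. Choose slopes at all places, almost all zero. Let $A_G\subseteq G(\A)$ be the identity component of the real points of the maximal $\Q$-split central torus of $\mathrm{Res}_{F/\Q}G$. It is normalized by $\tG(F)$. As in \cite{Luo}, we consider the right regular representation of $\tG(\A)$ on $L^2(A_G\tG(F)\backslash\tG(\A))$. Let $L^2_{\rm disc}(\tG)$ be the closure of the sum of its irreducible subrepresentations.

Let $\Psi(G)$ be the set of relevant discrete parameters whose central character is trivial on $A_G$, and let $\psi\in\Psi(G)$. For almost all $v$, the slopes vanish, $\psi_v$ is unramified, and the pair $E\subseteq D$ is split over $\mathcal O_v$. For such $v$,
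\[\tG(\mathcal O_v)=\GL_n(\mathcal O_E\otimes\mathcal O_v)\rtimes A(F_v).\]
By Lemma~\ref{lem:unr}, the representations $\bar\eta(\psi_v,1)$ and $\eta(\psi_v,1)$ then each have a line of vectors fixed by the integral points.

Let $\rho=(\rho_v)$ be a family of $\rho_v\in\Irr(\tS_{\psi_v},\xi_{\psi_v}^{-1})$, almost all trivial. We form the restricted tensor products
\[\bar\eta(\psi,\rho)=\sideset{}{'}\bigotimes_v\bar\eta(\psi_v,\rho_v),\qquad\eta(\psi,\rho)=\sideset{}{'}\bigotimes_v\eta(\psi_v,\rho_v).\]
They are representations of $\tG(\A)_\psi=\prod'_v\tG(F_v)_{\psi_v}$ and of $\tG(\A)$ respectively. For $a\in A(F)_\psi$, choose a descent $\psi_a$ and elements $s_{a,v}$ as in \S6.3, and put
\[\langle a,\rho\rangle=\prod_v\tr\rho_v(s_{a,v}).\]

\subsection{The formula}

\begin{thm}\label{thm:global}
The function $\langle\cdot,\rho\rangle$ is independent of the choices, and it is the character of a finite-dimensional representation of $A(F)_\psi$. We have
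\[L^2_{\rm disc}(\tG)\cong\widehat{\bigoplus_{\psi\in\Psi(G)/A(F)}}\ \widehat{\bigoplus_\rho}\ \eta(\psi,\rho)^{\oplus m(\psi,\rho)},\qquad m(\psi,\rho)=\frac1{|A(F)_\psi|}\sum_{a\in A(F)_\psi}\langle a,\rho\rangle.\]
\end{thm}

\begin{proof}
By induction in stages, the $L^2$-space of $\tG$ is induced from the representation of $G(\A)\tG(F)$ on $L^2(A_GG(F)\backslash G(\A))$, in which $\tG(F)$ acts by $\cA$. An irreducible subrepresentation has a dense set of smooth vectors that are finite under a maximal compact subgroup and under the centre of the enveloping algebra. The right translates of such a vector restrict to square-integrable automorphic forms on $G(\A)$. So $L^2_{\rm disc}(\tG)$ lies in the representation induced from the discrete spectrum of $G$. By (G1), that representation is
\begin{equation}\label{eq:stages}
\widehat{\bigoplus_{\psi\in\Psi(G)/A(F)}}\Ind_{\tG(\A)_\psi}^{\tG(\A)}U_\psi,\qquad U_\psi=\Ind_{G(\A)\tG(F)_\psi}^{\tG(\A)_\psi}\pi_\psi.
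\end{equation}

We decompose $U_\psi$. At each place,
\[\Ind_{G(F_v)}^{\tG(F_v)_{\psi_v}}I_{\psi_v}\cong\Big(\Ind_{S_{\psi_v}}^{\tS_{\psi_v}}\xi_{\psi_v}^{-1}\Big)\otimes\Pi_{\psi_v}\cong\bigoplus_{\rho_v}\bar\eta(\psi_v,\rho_v)^{\oplus\dim\rho_v}.\]
For almost all $v$, the integral points map onto $A(F_v)_{\psi_v}$. They therefore fix a single line in this space, and that line lies in $\bar\eta(\psi_v,1)$. A smooth vector of $\Ind_{G(\A)}^{\tG(\A)_\psi}\pi_\psi$ is fixed by the integral points outside a finite set of places. Hence this induced representation is the completed restricted tensor product of the local ones. It is thus a Hilbert sum of the irreducible representations $\bar\eta(\psi,\rho)$, and so is its subrepresentation $U_\psi$.

By Frobenius reciprocity, the multiplicity of $\bar\eta(\psi,\rho)$ in $U_\psi$ is the dimension of
\begin{equation}\label{eq:hom}
\Hom_{G(\A)\tG(F)_\psi}\big(\bar\eta(\psi,\rho),\pi_\psi\big).
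\end{equation}
As a representation of $G(\A)$, we have $\bar\eta(\psi,\rho)=W\otimes\pi_\psi$, where $W=\bigotimes_v\rho_v$ is finite-dimensional and $G(\A)$ acts trivially on it. Let $\delta\in\tG(F)_\psi$ lie over $a$. By Theorem~\ref{thm:local} and Proposition~\ref{prop:product}, it acts by
\[\bigotimes_v\big(\rho_v(s_{a,v})\otimes\Pi_{\psi_v}(s_{a,v},\delta)\big)=\Big(\bigotimes_v\rho_v(s_{a,v})\Big)\otimes\cA(\delta).\]
Both $\bar\eta(\psi,\rho)$ and $\cA$ are representations of $\tG(F)_\psi$, and neither depends on the descents. So $a\mapsto\bigotimes_v\rho_v(s_{a,v})$ is a representation of $A(F)_\psi$ on $W$ which does not depend on them either. Its character is $\langle\cdot,\rho\rangle$. The space \eqref{eq:hom} is $\Hom_{A(F)_\psi}(W,\C)$, of dimension $m(\psi,\rho)$.

Finally, the same argument with integral points shows that induction from $\tG(\A)_\psi$ to $\tG(\A)$ commutes with restricted tensor products. It therefore carries $\bar\eta(\psi,\rho)$ to $\eta(\psi,\rho)$. The latter is a finite sum of irreducible representations, since $\eta(\psi_v,1)$ is irreducible for almost all $v$ by Clifford theory. Thus all of \eqref{eq:stages} is discrete, and the theorem follows.
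\end{proof}

\begin{rmk}
If $\psi$ is trivial on Arthur's $\SU(2)$, then the $\eta(\psi,\rho)$ are irreducible and pairwise inequivalent, by Theorem~\ref{thm:llc}. In general, $\eta(\psi_v,\rho_v)$ may be reducible when $B_v$ is not split, because distinct parameters can give the same representation of $G(F_v)$. For irreducible $\eta$, put $\langle a,\eta\rangle=\sum_\rho[\eta(\psi,\rho):\eta]\,\langle a,\rho\rangle$. The multiplicity of $\eta$ is then the sum over $[\psi]$ of the expressions \eqref{eq:arthur}, with $\mathcal S_\psi=A(F)_\psi$ and $\epsilon_\psi=1$.
\end{rmk}

\subsection{Examples}

\subsubsection{Invariant discrete series}
In the $p$-adic Galois case, let $\phi$ be irreducible and $A$-invariant. The class $c(\phi)\in H^2(A,\C^\times)$ of $\tS_\phi$ is the obstruction to extending $\phi$ to $L_F$. By Theorem~\ref{thm:llc}, the representation $\pi_\phi$ of $B^\times$ extends to the normalizer of $E$ in $D^\times$ if and only if $c(\phi)^k=1$. For split $D$ an extension always exists. For a division algebra $D$ of invariant $1/nd$, it exists exactly when $\phi$ extends to $L_F$.

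\subsubsection{Quaternionic modular forms}
Let $p\equiv1\pmod4$ be prime, and let $E=\Q(\sqrt p)$, with quadratic character $\omega$. Let $D_0$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$, and put $D=D_0\otimes\End_\Q(E)$. Then $B=D_0\otimes E$ ramifies only at the two real places, and $N(\Q)=B^\times\rtimes\langle a\rangle$. Fix an $a$-stable maximal order of $B$. For even $\kappa>2$, let $W$ be the irreducible representation of $D_0(\R)^\times/\R^\times$ of dimension $\kappa-1$. Consider the modular forms for this order with values in $W\otimes W$ and trivial central character. The element $a$ acts on them, if we let it interchange the two factors $W$.

The invariant eigenforms come from newforms $f$ of weight $\kappa$, either of level one, or of level $p$ and character $\omega$. Proposition~\ref{prop:product} computes the eigenvalue of $a$ as follows.
\begin{itemize}
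\item At $\infty$, the local operator is minus the interchange, by Lemma~\ref{lem:wreath}.
\item At a prime other than $p$, it fixes the spherical vector.
\item At $p$, by Lemma~\ref{lem:split}, it multiplies the spherical vector by the value of the central character of $f$ on a unit that is not a norm.
\end{itemize}
The eigenvalue is therefore $-1$ for level one and $+1$ for level $p$. The forms $f$ and $f\otimes\omega$ have the same base change, so the trace of $a$ on the whole space is
\[\tfrac12\dim S_\kappa(p,\omega)-\dim S_\kappa(\mathrm{SL}_2(\Z)).\]

For $p=5$ and $\kappa=12$ this is $2-1=1$, which can be checked directly. The order has class number one. Its units modulo the centre form $\mathfrak A_5$, which $a$ extends to $\mathfrak S_5$. The trace is the average of the character of $W$ at $g^2$ over the odd permutations $g$, namely $(10\cdot11-30-20)/60=1$.

\begin{thebibliography}{AKMS26}

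\bibitem[AC89]{AC89} J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, Princeton Univ. Press, 1989.

\bibitem[AKMS26]{AKMS26} H.~Atobe, T.~Kaletha, A.~M\'inguez and S.~W. Shin, \emph{The local intertwining relation for inner forms of $\GL_N$}, arXiv:2611.31683.

\bibitem[AP05]{AP05} A.-M. Aubert and R.~Plymen, \emph{Plancherel measure for $\GL(n,F)$ and $\GL(m,D)$: explicit formulas and Bernstein decomposition}, J. Number Theory 112 (2005), 26--66.

\bibitem[Art89]{Art89} J.~Arthur, \emph{Unipotent automorphic representations: conjectures}, Ast\'erisque 171--172 (1989), 13--71.

\bibitem[Art13]{Art13} J.~Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloq. Publ. 61, 2013.

\bibitem[Bad08]{Bad08} A.~I. Badulescu, \emph{Global Jacquet--Langlands correspondence, multiplicity one and classification of automorphic representations}, with an appendix by N.~Grbac, Invent. Math. 172 (2008), 383--438.

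\bibitem[BH16]{BH16} A.~I. Badulescu and G.~Henniart, \emph{Shintani relation for base change: unitary and elliptic representations}, arXiv:1605.06948.

\bibitem[Bou87]{Bou87} A.~Bouaziz, \emph{Sur les caract\`eres des groupes de Lie r\'eductifs non connexes}, J. Funct. Anal. 70 (1987), 1--79.

\bibitem[BR10]{BR10} A.~I. Badulescu and D.~Renard, \emph{Unitary dual of $\GL(n)$ at archimedean places and global Jacquet--Langlands correspondence}, Compos. Math. 146 (2010), 1115--1164.

\bibitem[Clo86]{Clo86} L.~Clozel, \emph{On limit multiplicities of discrete series representations in spaces of automorphic forms}, Invent. Math. 83 (1986), 265--284.

\bibitem[Clo87]{Clo87} L.~Clozel, \emph{Characters of non-connected, reductive $p$-adic groups}, Canad. J. Math. 39 (1987), 149--167.

\bibitem[CR18]{CR} L.~Clozel and C.~S. Rajan, \emph{Solvable base change}, arXiv:1806.02513.

\bibitem[DKV84]{DKV84} P.~Deligne, D.~Kazhdan and M.-F. Vign\'eras, \emph{Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 33--117.

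\bibitem[Fuj26]{Fuj26} A.~Fujii, \emph{The local Langlands correspondence of essentially unipotent supercuspidal representations for disconnected reductive groups}, arXiv:2604.25198.

\bibitem[HD26]{HD26} C.~Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem[Hen12]{Hen12} G.~Henniart, \emph{Induction automorphe globale pour les corps de nombres}, Bull. Soc. Math. France 140 (2012), 1--17.

\bibitem[Isa76]{Isa} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[JS81]{JS81} H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. 103 (1981), 777--815.

\bibitem[Kal22]{Kal22} T.~Kaletha, \emph{On the local Langlands conjectures for disconnected groups}, arXiv:2210.02519.

\bibitem[KM26]{KM26} T.~Kaletha and P.~Mezo, \emph{On the refined local Langlands conjecture for discrete $L$-parameters of inner forms of quasi-split disconnected real reductive groups}, with an appendix by D.~Davis, arXiv:2605.06922.

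\bibitem[Kot84]{Kot84} R.~Kottwitz, \emph{Stable trace formula: cuspidal tempered terms}, Duke Math. J. 51 (1984), 611--650.

\bibitem[LM14]{LM14} E.~Lapid and A.~M\'inguez, \emph{On a determinantal formula of Tadi\'c}, Amer. J. Math. 136 (2014), 111--142.

\bibitem[Luo23]{Luo} Y.~Luo, \emph{On the multiplicity formula for discrete automorphic representations of disconnected tori}, arXiv:2312.16389.

\bibitem[LW13]{LW13} J.-P. Labesse and J.-L. Waldspurger, \emph{La formule des traces tordue d'apr\`es le Friday Morning Seminar}, CRM Monogr. Ser. 31, AMS, 2013.

\bibitem[Mok15]{Mok15} C.~P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015), no.~1108.

\bibitem[MS00]{MS00} G.~Mui\'c and G.~Savin, \emph{Complementary series for Hermitian quaternionic groups}, Canad. Math. Bull. 43 (2000), 90--99.

\bibitem[MW89]{MW89} C.~M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 605--674.

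\bibitem[MW16]{MW16} C.~M{\oe}glin and J.-L. Waldspurger, \emph{Stabilisation de la formule des traces tordue}, Progr. Math. 316--317, Birkh\"auser, 2016.

\bibitem[S\'ec09]{Sec09} V.~S\'echerre, \emph{Proof of the Tadi\'c conjecture (U0) on the unitary dual of $\GL_m(D)$}, J. Reine Angew. Math. 626 (2009), 187--203.

\bibitem[Ser77]{Ser77} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, in: Algebraic number fields (Durham, 1975), Academic Press, 1977, 193--268.

\bibitem[Sha81]{Sha81} F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981), 297--355.

\bibitem[Tad95]{Tad95} M.~Tadi\'c, \emph{On characters of irreducible unitary representations of general linear groups}, Abh. Math. Sem. Univ. Hamburg 65 (1995), 341--363.

\end{thebibliography}
\end{document}
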